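\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Frankl--Kupavskii's conjecture on edge-union condition for large $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-graph is $U(s,q)$ if no $s$ of its edges cover more than $q$ vertices. Frankl and Kupavskii conjectured that every such $k$-graph $\F$ on $[n]$ satisfies
\[
|\F|\le\max_{1\le r\le k}\Big|\Big\{e\in\tbinom{[n]}k:\ |e\cap[q-(k-r)s]|\ge r\Big\}\Big|.
\]
Lu and Zhang settled the case $k=3$, $q=2s+1$. We prove the conjecture for every fixed $k$ and all large $s$, provided that $q\le(k-1)s$ or $n\ge q+s$. For $k=3$ and large $s$ we prove it for all $n$ and $q$, which solves a problem of Frankl and Kupavskii.
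\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, with $[n]=\emptyset$ for $n\le0$. A \emph{$k$-graph} on $[n]$ is a family $\F\subseteq\binom{[n]}k$, whose members are called \emph{edges}. Throughout, $k,s\ge2$, $k\le q<ks$ and $n>q$. We say that $\F$ is $U(s,q)$ if any $s$ edges, not necessarily distinct, cover at most $q$ vertices. For $r\in[k]$ let
\[
q_r:=q-(k-r)s,\qquad \F_r:=\Big\{e\in\tbinom{[n]}k:\ |e\cap[q_r]|\ge r\Big\}.
\]
An edge of $\F_r$ has at most $k-r$ vertices outside $[q_r]$, so $\F_r$ is $U(s,q)$.

\begin{conjecture}[Frankl and Kupavskii, \cite{FK}]\label{conj}
If a $k$-graph $\F$ on $[n]$ is $U(s,q)$, then $|\F|\le\max\{|\F_r|: r\in[k]\}$.
\end{conjecture}

Lu and Zhang \cite{LZ} proved this for $k=3$, $q=2s+1$ and every $s$. Frankl and Kupavskii \cite{FK} posed the problem of settling $k=3$ for all $n,q$ and large $s$. Our main result solves that problem and treats every uniformity.

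\begin{theorem}\label{main}
For every $k\ge2$ there is $s_0(k)$ such that Conjecture \ref{conj} holds whenever $s\ge s_0(k)$ and at least one of the following is true:
\[
\text{\rm(i)}\ \ q\le(k-1)s;\qquad\text{\rm(ii)}\ \ n\ge q+s;\qquad\text{\rm(iii)}\ \ k=3.
\]
\end{theorem}

We do not obtain the whole conjecture. The constant $s_0(k)$ is not explicit, and for $k\ge4$ the theorem leaves out the range $(k-1)s<q<n<q+s$. A remark at the end of the paper covers part of that range.

The main step is a sharp tail inequality. Let $B_r(x):=\sum_{j\ge r}\binom kjx^j(1-x)^{k-j}$. Given reals $\alpha,\beta$, put
\[
p_r:=\alpha r-\beta,\qquad\Phi:=\max\{B_r(p_r):\ r\in[k],\ p_r>0\}.
\]
In the application, $\alpha$ and $\beta$ are the limits of $s/n$ and $(ks-q)/n$.

\begin{theorem}\label{tail}
Let $k\ge2$, $\beta>0$ and $0<p_k<1$. Assume that {\rm(i)} $\beta\ge\alpha$, or {\rm(ii)} $p_k+\alpha\le1$, or {\rm(iii)} $k=3$. If $Y_1,\ldots,Y_k$ are i.i.d.\ with values in $[0,1]$ and $\E Y_1\le\alpha\theta-\beta$, then
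\[
\Pp(Y_1+\cdots+Y_k\ge\theta)\le\Phi.
\]
Equality holds only if $\theta=r\in[k]$ and $Y_1$ is a Bernoulli variable with mean $p_r$.
\end{theorem}

Conjecture \ref{conj} contains two classical statements. For $s=2$ it is the Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}. For $q=ks-1$ it is the Erd\H os Matching Conjecture \cite{E}, which Frankl \cite{F17} proved for $k=3$. For fixed $k$ and large $s$, the matching conjecture was recently proved by Chi, Sun and Wang \cite{CSW}, after Cao, Liu and Zhang \cite{CLZ} had obtained the range $n\ge(k+1)s$. The tail inequality of \cite{CSW} is the case $\beta=0$ of the problem in Theorem \ref{tail}. For other $q$, Frankl and Kupavskii \cite{FK} proved Conjecture \ref{conj} when $q\le2s+k-3$, and when $n$ is so large that the first nonempty $\F_r$ is extremal; for $q=(k-1)s+1$ they need $n$ of order $s^2k$. They also treated $k=3$, $q=2s+t$ with $5(s+t)\le n\le(s+t)^2/(3t)$.

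The passage from hypergraphs to tail probabilities is due to Alon et al.\ \cite{AFH}, and the scheme of stability followed by a local argument is that of \cite{LM,CLZ,CSW}. In case (ii) we combine a theorem of Vlassis and Thomas \cite{VT} with an estimate on a simplex, as was done for $\beta=0$ in \cite{Fu,CLZ}. Case (i) uses a leave-one-out identity for the products $\prod(1+tz_j)$. Such products are familiar from betting tests \cite{WR}, and leave-one-out arguments for tests of a mean are the subject of \cite{ZD}. The device of perturbing two coordinates at a maximum goes back to \cite{H,BDHP}.

Section 2 collects the technical lemmas. Theorems \ref{tail} and \ref{main} are proved in Sections 3 and 4.

\section{Several Technical Lemmas}

For $k$-sets $e=\{a_1<\cdots<a_k\}$ and $e'=\{a_1'<\cdots<a_k'\}$, write $e\prec e'$ if $a_j\le a_j'$ for all $j$. A $k$-graph $\F$ is \emph{stable} if $e\prec e'\in\F$ implies $e\in\F$. We quote three results.

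\begin{lemma}[\cite{F87,FK}]\label{shift}
For every $U(s,q)$ $k$-graph on $[n]$ there is a stable $U(s,q)$ $k$-graph on $[n]$ of the same size. Every stable $U(s,q)$ $k$-graph is contained in $\F_1\cup\cdots\cup\F_k$.
\end{lemma}

Let $(D_0,\ldots,D_k)$ be uniformly distributed on the simplex $\{D_j\ge0,\ \sum D_j=1\}$. For $\mu>0$ and $x\in[0,\infty)^k$ put $K_\mu(x):=\Pp(\sum_{j=1}^kx_jD_j\le\mu)$. This is continuous in $(\mu,x)$.

\begin{lemma}[Vlassis and Thomas, \cite{VT}]\label{vt}
If $X=(X_1,\ldots,X_k)$ has independent nonnegative coordinates with means at most $\mu$, then $\Pp(K_\mu(X)\le\varepsilon)\le\varepsilon$ for all $\varepsilon\in[0,1]$. In particular, $\Pp(X\in A)\le\sup_{x\in A}K_\mu(x)$ for every nonempty Borel set $A\subseteq[0,\infty)^k$.
\end{lemma}

\begin{lemma}[Chi, Sun and Wang, \cite{CSW}]\label{csw}
Let $0<x<1/k$, and let $X_1,\ldots,X_k$ be i.i.d.\ and nonnegative with $\E X_1\le x$. Then $\Pp(\sum X_j\ge1)\le\max\{1-(1-x)^k,(kx)^k\}$. If equality holds, then for some $r\in\{1,k\}$ the variable $X_1$ equals $1/r$ with probability $rx$ and $0$ otherwise.
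\end{lemma}

For $k=2$ this inequality is due to Hoeffding and Shrikhande \cite{HS}. The next lemma turns the union condition into vertex weights.

\begin{lemma}\label{weights}
Let $\F$ be stable and $U(s,q)$, and let $1\le N\le n$. There are $y:[n]\to[0,1]$ and $\theta\in[1,k]$ such that
\[
\sum_{v\in[n]}y(v)\le(s+k2^N)\theta-(ks-q),
\]
and $\sum_{v\in e}y(v)\ge\theta$ for all but at most $(2/N+N/n)n^k$ edges $e$.
\end{lemma}

\pf Put $C=k2^N$, $s'=s+C$ and $d=ks-q\ge1$. Among more than $s$ edges some two meet, and deleting one of these uncovers at most $k-1$ vertices. So any $s'$ edges cover at most $q+(k-1)C$ vertices.

Let $L=\lfloor n/N\rfloor$ and $V_i=[iL]\setminus[(i-1)L]$ for $i\in[N]$. Let $\mathcal R$ consist of the $k$-sets $I\subseteq[N]$ with $\{iL:i\in I\}\in\F$. For $I\in\mathcal R$, every transversal of $(V_i)_{i\in I}$ is an edge. Consider the linear program
\[
\text{maximize }\sum_ic_i\quad\text{subject to}\quad c_i\le L,\quad c_i\le\sum_{I\ni i}x_I,\quad\sum_{I\in\mathcal R}x_I\le s',\quad x_I\ge0.
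\]
Given a feasible solution, take $\lfloor x_I\rfloor$ transversals for each $I$, repeating no vertex of a block until that block is exhausted. They cover at least $\sum c_i-C$ vertices. Hence the optimum is at most $q+kC=ks'-d$.

By duality there are $z_i\in[0,1]$ and $\lambda\ge0$ with $\sum_{i\in I}(1-z_i)\le\lambda$ for $I\in\mathcal R$ and $L\sum z_i+s'\lambda\le ks'-d$. With $\theta=k-\lambda$ this reads
\[
\sum_{i\in I}z_i\ge\theta\quad(I\in\mathcal R),\qquad L\sum_iz_i\le s'\theta-d.
\]
In particular $\theta>0$. If $\theta<1$, both conditions survive when $z_i$ is replaced by $\min\{z_i/\theta,1\}$ and $\theta$ by $1$.

Set $y=z_{i-1}$ on $V_i$ for $2\le i\le N$, and $y=0$ elsewhere. If an edge meets $k$ distinct blocks $V_{i_1},\ldots,V_{i_k}$ other than $V_1$, then $\{i_1-1,\ldots,i_k-1\}\in\mathcal R$ by stability, so the edge has weight at least $\theta$. There are at most $(2L+N)n^{k-1}$ other edges. \qed

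\medskip
The last two lemmas deal with $k$-graphs that resemble some $\F_r$. For $r\le w\le q_r$ write
\[
e(r,w):=\{w-r+1,\ldots,w\}\cup\{q+1,\ldots,q+k-r\}.
\]

\begin{lemma}\label{local}
Let $\F$ be stable and $U(s,q)$, and suppose that $e(r,w)\in\F$. Put $j_0=q_r+1-w$ and $\ell=k-r$. Assume that $\lceil w/r\rceil+j_0\le s$, and that either $\ell=0$ or $k^{2k}j_0n^{\ell-1}\le(n-q)^\ell$. Then $|\F|\le|\F_r|$.
\end{lemma}

\pf Write $p=q_r$ and $T=\{q+1,\ldots,q+\ell\}$. Let $v\le p+1$ be largest with $[r-1]\cup\{v\}\cup T\in\F$, and let $j=p+1-v$. Then $v\ge w$ and $j\le j_0\le p$.

Put $R_i=[r-1]\cup\{p+2-i\}$ for $i\le j_0$, and let $R_{j_0+1},\ldots,R_s$ be $r$-subsets of $[w]$ that cover $[w]$. Split $\{p+2,\ldots,q+1\}$ into consecutive intervals $T_1,\ldots,T_s$ of length $\ell$. The sets $R_i\cup T_i$ cover $[q+1]$, and those with $i>j$ are edges. So $j\ge1$ and one of the first $j$ sets is not an edge. Therefore
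\[
[r-1]\cup\{p+1\}\cup T_j\notin\F.
\]
If $\ell=0$, this gives $\F\subseteq\F_k$. If $\ell\ge1$, every $\{a_1<\cdots<a_k\}\in\F\setminus\F_r$ has $p<a_r<a_{r+1}\le p+1+\ell(j-1)\le kp$. Thus
\[
|\F\setminus\F_r|\le(kp)^{r-1}\cdot k^2j_0(j-1)\cdot n^{\ell-1}\le k^kp^{r-1}j_0(j-1)n^{\ell-1}.
\]
By the choice of $v$, no edge consists of an $r$-subset of $[p]$ not contained in $[v]$ and an $\ell$-subset of $[n]\setminus[q]$. Hence
\[
|\F_r\setminus\F|\ge\Big(\binom pr-\binom vr\Big)\binom{n-q}\ell\ge\frac{j-1}p\binom pr\binom{n-q}\ell\ge k^{-k}p^{r-1}(j-1)(n-q)^\ell.
\]
So $|\F\setminus\F_r|\le|\F_r\setminus\F|$. \qed

\begin{lemma}\label{clique}
Let $\F$ be a stable $U(s,q)$ $3$-graph containing $\binom{[q+1-j]}3$, where $1\le j\le(q-2)/3$. If $\binom{q+3-3j}2\ge2\big(\binom n2-\binom q2\big)$, then $|\F|\le|\F_3|$.
\end{lemma}

\pf The sets $\{2i-1,2i,q+2-i\}$, $i\in[j]$, together with $\lceil(q+1)/3\rceil-j\le s-j$ triples inside $[q+1-j]$, cover $[q+1]$. So $\{2i-1,2i,q+2-i\}\notin\F$ for some $i\le j$. Then no edge $\{a_1<a_2<a_3\}$ has both $a_1\ge2i-1$ and $a_3\ge q+2-i$. Consequently
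\[
|\F\setminus\F_3|\le(2i-2)\Big(\binom n2-\binom q2\Big)\le(i-1)\binom{q+3-3i}2\le|\F_3\setminus\F|.
\]
The lemma follows. \qed

\section{Proof of Theorem \ref{tail}}

Write $S=Y_1+\cdots+Y_k$ and $\mu=\E Y_1$, and note that $0<\Phi<1$. We may assume $\mu>0$ and $\theta\le k$, since otherwise $\Pp(S\ge\theta)=0$.

Suppose that $Y_1$ takes only the values $0$ and $1$, and let $r=\lceil\theta\rceil$. Then $\mu\le p_r$ and $\Pp(S\ge\theta)=B_r(\mu)\le\Phi$, and equality forces $\mu=p_r$ and $\theta=r$. So it suffices to prove the inequality and to show that equality forces $Y_1\in\{0,1\}$ almost surely. For this purpose we may lower $\theta$ until $\mu=\alpha\theta-\beta$. The three cases are Lemmas \ref{one}, \ref{two} and \ref{three}.

\begin{lemma}\label{one}
Theorem \ref{tail} holds when $\beta\ge\alpha$.
\end{lemma}

\pf Put $\gamma=\beta/\alpha-1\in[0,k-1)$ and $\tau=(1-p_k)/\alpha>0$. For $z\in[-1,\infty)^{k-1}$ let $\Lambda=\max z_j$ and $\Pi(t)=\prod_j(1+tz_j)$. Let $\Omega$ be the set of those $z$ with
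\begin{equation}\label{omega}
\sum_jz_j\ge\gamma\Lambda+\tau.
\end{equation}
On $\Omega$ we have $\Lambda\ge\tau/(k-1-\gamma)>0$. Define $I_+$ for all $z$, and $I_-$ and $R$ on $\Omega$, by
\[
I_+(z)=\int_0^1\Pi(t)\,dt,\qquad I_-(z)=\int_{-1/\Lambda}^0\Pi(t)\,dt,\qquad R=\frac{I_-}{I_-+I_+}.
\]

\medskip
\textbf{Claim 1.} $R\le\Phi$ on $\Omega$. If $R(z)=\Phi$, then \eqref{omega} is an equality and every $z_j$ is $-1$ or $\Lambda$.

On $[-1/\Lambda,0]$ we have $0\le\Pi(t)\le\exp(t\sum z_j)\le1$, so $I_-\le1/\Lambda$. Also $I_+\ge1/k$. Hence $R$ attains its maximum $\varepsilon$ on $\Omega$; let $z$ be any maximizer. Lowering a coordinate increases $R$, so \eqref{omega} is an equality.

Let $\omega(t)=1-\varepsilon$ for $t<0$ and $\omega(t)=-\varepsilon$ for $t>0$. The function $W=\int_{-1/\Lambda}^1\omega\Pi$ is nonpositive on $\Omega$ and vanishes at $z$. As $t\,\omega(t)<0$, the function
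\[
h(a)=-\int_{-1/\Lambda}^1\frac{t\,\omega(t)\Pi(t)}{1+ta}\,dt\qquad(-1<a\le\Lambda)
\]
is positive and strictly convex.

Let $i-1$ be the number of coordinates equal to $\Lambda$, and call a coordinate \emph{inner} if it lies in $(-1,\Lambda)$. Suppose that $a$ is inner. Add $\delta$ to each coordinate equal to $\Lambda$, and add $(\gamma-i+1)\delta$ to $a$. For small $|\delta|$ we stay in $\Omega$, so the derivative of $W$ vanishes. Since $\Pi(-1/\Lambda)=0$, this says that $(i-1)h(\Lambda)=(i-1-\gamma)h(a)$. Thus $h(\Lambda)\le h(a)$, and so $h'<0$ on $(-1,a]$.

If $a\le a'$ are two inner coordinates, replace them by $a-\delta$ and $a'+\delta$. Then $W$ changes by $\delta(h(a)-h(a'))+O(\delta^2)$, and by exactly $-\delta^2h'(a)$ if $a=a'$. The change is positive for small $\delta>0$, which is impossible. So there is at most one inner coordinate.

Put $m=1/(1+\Lambda)$ and $x_j=m(1+z_j)\in[0,1]$. Equality in \eqref{omega} means $m=\alpha(1+\sum x_j)-\beta$. The substitution $\pi=m+t(1-m)$ maps $[-1/\Lambda,1]$ onto $[0,1]$ and gives
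\[
1+tz_j=x_j\frac\pi m+(1-x_j)\frac{1-\pi}{1-m}.
\]
If there is no inner coordinate, then $m=p_i$ and $\Pi=B_i'(\pi)/B_i'(m)$, so $R=B_i(p_i)\le\Phi$.

Otherwise one $x_j$ equals some $f\in(0,1)$, and $m=p_i+\alpha f$. Now $\Pi=(1-f)B_i'(\pi)/B_i'(m)+fB_{i+1}'(\pi)/B_{i+1}'(m)$. With $b=B_i(m)-B_{i+1}(m)$ we have $B_i'(m)=ib/m$ and $B_{i+1}'(m)=(k-i)b/(1-m)$. Therefore
\[
R=\frac{VB_i(m)+UB_{i+1}(m)}{U+V},\qquad U=fi(1-m),\quad V=(1-f)(k-i)m.
\]
Let $f$ vary, with $m=p_i+\alpha f$, so that we stay in $\Omega$. Differentiation gives
\[
\frac{dR}{df}=\frac{i(k-i)b}{(U+V)^2}\,g(f),\qquad g(f)=\alpha(U+V)+\alpha f(1-f)-m(1-m).
\]
Here $g$ is quadratic with leading coefficient $-\alpha-(k-1)\alpha^2<0$, and $g(1)=(1-p_{i+1})(\beta-\alpha)\ge0$. At our maximizer $g(f)=0$. Hence $g>0$ on $(f,1)$, and $R$ increases there, a contradiction. This proves Claim 1.

\medskip
Put $Z_j=Y_j/\mu-1$, so that $\E Z_j=0$. Let $Z^{(j)}$ be the vector $(Z_1,\ldots,Z_k)$ with its $j$th entry deleted. If $S-Y_j\ge\theta-1$, the entries of $Z^{(j)}$ have sum at least
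\begin{equation}\label{inomega}
(\theta-1)/\mu-(k-1)=\gamma(1/\mu-1)+\tau\ge\gamma\Lambda(Z^{(j)})+\tau,
\end{equation}
so $Z^{(j)}\in\Omega$. Define
\[
T=\E\big[Z_k\mathbf 1_{\{S\ge\theta\}}\mid Y_1,\ldots,Y_{k-1}\big].
\]
Then $T\ge0$, since the indicator is nondecreasing in $Y_k$. Also $T=0$ unless $S-Y_k\ge\theta-1$.

We now integrate the identity $\frac d{dt}\prod_j(1+tZ_j)=\sum_jZ_j\prod_{i\ne j}(1+tZ_i)$ in two ways. Over $[0,1]$ it gives $\sum_jZ_jI_+(Z^{(j)})=\prod_j(1+Z_j)-1\ge-1$. Taking expectations on the event $\{S<\theta\}$, and using symmetry and $\E Z_k=0$, we get
\[
\Pp(S<\theta)\ge k\,\E[T\,I_+(Z^{(k)})].
\]
When $S\ge\theta$, integrating over $[-1/\max_iZ_i,0]$ gives $\sum_jZ_jI_-(Z^{(j)})\ge1$. Indeed, the integral of the left side is $1$. The interval defining $I_-(Z^{(j)})$ differs from ours only if $Z_j$ is the unique largest entry; then it is longer, and $Z_j>0$. Hence
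\[
\Pp(S\ge\theta)\le k\,\E[T\,I_-(Z^{(k)})],
\]
where the integrand is read as $0$ when $T=0$. By Claim 1,
\[
\Pp(S\ge\theta)-\Phi=(1-\Phi)\Pp(S\ge\theta)-\Phi\,\Pp(S<\theta)\le k\,\E\big[T\big((1-\Phi)I_--\Phi I_+\big)\big]\le0.
\]

Suppose that equality holds. If $\theta=k$, then $\Pp(Y_1=1)^k=\Phi\ge\mu^k$, so $Y_1\in\{0,1\}$ almost surely. Let $\theta<k$ and $S'=S-Y_k$. We have $\Pp(T>0)>0$. By Claim 1 and \eqref{inomega}, almost surely on $\{T>0\}$ we have $S'=\theta-1$ and $Y_1,\ldots,Y_{k-1}\in\{0,c\}$ for some $c>\mu$. In particular $\Pp(Y_1=1)>0$.

Let $a\le\mu$ be the least point of the support of $Y_1$. Then $T>0$ whenever $\theta-1\le S'<\theta-a$, so
\begin{equation}\label{gap}
\Pp(\theta-1<S'<\theta-a)=0.
\end{equation}
There are only finitely many tuples of the form just described, so one of them has positive probability. It has an entry $y<1$, because $\theta<k$. Replacing $y$ by $1$ and using \eqref{gap} gives $y\le a<c$, so $y=a=0$. Replacing this entry by a value in $(0,1)$, we see from \eqref{gap} that $\Pp(0<Y_1<1)=0$. \qed

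\begin{lemma}\label{two}
Theorem \ref{tail} holds when $p_k+\alpha\le1$.
\end{lemma}

\pf For $x\in[0,1]^k$ put $c=\alpha\sum x_j-\beta$ and $G(x)=\Pp(\sum x_jD_j\le c)$. The function $G$ is continuous. At a vertex of the cube with $r$ ones it equals $B_r(p_r)$ if $p_r>0$, and $0$ otherwise. We show in Claims 1--3 that every maximizer $x$ of $G$ is a vertex.

At a maximizer, $0<c\le p_k\max x_j<\max x_j$. Set $x_0=0$ and $z_j=x_j-c$. Let $E,E_0,\ldots,E_k$ be independent standard exponential variables. Then $G=\Pp(\sum_{j=0}^kz_jE_j\le0)$. The $z_j$ take both signs, so the density $\varphi$ of $-\sum z_jE_j$ is a two-sided exponential density convolved with a log-concave law. Thus $\varphi$ is positive, Lipschitz and log-concave.

Put $h(u)=\E\varphi(uE)$, which is continuous in $(x,u)$. Size-biasing $E_j$ amounts to adding an independent copy of it, so $\partial G/\partial z_j=-h(z_j)$. Since $G$ is homogeneous of degree $0$ in $z$, we have $\sum z_jh(z_j)=0$. With $H=\sum_{j=0}^kh(z_j)$ this gives
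\begin{equation}\label{kkt}
\frac{\partial G}{\partial x_j}=\alpha H-h(z_j),\qquad\sum_{j=1}^kx_j\big(h(z_j)-\alpha H\big)=-\beta H.
\end{equation}

\medskip
\textbf{Claim 1.} $h$ is strictly increasing up to some point and strictly decreasing after it.

By reflection we may assume that $\varphi$ has a mode $M\ge0$. Then $h$ is strictly increasing on $(-\infty,0]$. For $u>0$,
\[
u^2e^{M/u}h'(u)=\int_0^\infty t\varphi'(t)e^{(M-t)/u}\,dt.
\]
The right side is strictly decreasing in $u$, because $\varphi'\ge0$ before $M$ and $\varphi'\le0$ after $M$. As $h(u)\to0$ when $u\to\infty$, Claim 1 follows.

\medskip
\textbf{Claim 2.} If $x$ is not a vertex, then exactly one $x_j$ lies in $(0,1)$, and the number $r$ of ones satisfies $p_r>0$.

If $0<x_j<1$, then $h(z_j)=\alpha H$. So \eqref{kkt} gives $rh(1-c)=p_rH$, whence $r\ge1$ and $p_r>0$. If $r_0$ of $x_0,\ldots,x_k$ vanish, then summing $h(z_j)-\alpha H$ over $0\le j\le k$ gives
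\[
r_0\big(h(z_0)-\alpha H\big)=(1-p_k-\alpha)H\ge0.
\]
Hence, for each $x_j\in(0,1)$, we have $z_0<z_j$ and $h(z_0)\ge h(z_j)$. So these $z_j$ lie strictly to the right of the peak of $h$, and they all have the same value $z$.

Suppose there are two of them. Replace them by $z\pm\delta$, which keeps $c$ fixed, and let $h_\delta$ be the new function. Choose $u<z$ with $h(u)>h(z)$. For small $\delta>0$ we have $h_\delta(u)>h_\delta(z-\delta)$, so Claim 1 gives $dG/d\delta=h_\delta(z-\delta)-h_\delta(z+\delta)>0$. This contradiction proves Claim 2.

\medskip
\textbf{Claim 3.} Let $1\le r<k$ and $p_r>0$. On the edge of the cube with $r$ ones, one coordinate $b\in(0,1)$ and all other coordinates zero, $G$ has no local maximum.

Put $\ell=k-r$, $y=p_r/\alpha>0$ and $w=(1-p_r-\alpha)/\alpha$. The hypothesis gives $w\ge\ell\ge1$. Let
\[
b'=1-b,\qquad u=b/y,\qquad v=b'/w,\qquad\sigma=ru+\ell v.
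\]
Let $A$ be the sum of the $D_j$ with $x_j=1$, and let $D$ be the one with $x_j=b$. Their joint density is proportional to $A^{r-1}(1-A-D)^{\ell-1}$, and $G=\Pp(A\le p_r-b(D-\alpha))$. Substituting $D=\alpha(1+\xi)$ shows that $G'(b)$ is a negative multiple of
\[
J=\int_{-1}^{1/\max\{u,v\}}\xi\rho(\xi)\,d\xi,\qquad\rho(\xi)=(1-u\xi)^{r-1}(1-v\xi)^{\ell-1}.
\]
The derivative of $(1-u\xi)^r(1-v\xi)^\ell$ is $(kuv\xi-\sigma)\rho$. Therefore $kuvJ=\sigma\int\rho-(1+u)^r(1+v)^\ell$.

For $u\ne v$ substitute $\eta=v(1-u\xi)/(u-v)$ in $\int\rho$, and put $t=v(1+u)/(u-v)$. We obtain
\[
\Psi:=\frac{ku^{\ell+1}v^{r+1}}{\sigma(u-v)^{k-1}}J=\int_{t_*}^t\eta^{r-1}(1+\eta)^{\ell-1}\,d\eta-\frac{u-v}\sigma\,t^r(1+t)^\ell,
\]
where $t_*=0$ if $u>v$ and $t_*=-1$ if $u<v$. Using
\[
1+t=\frac{u(1+v)}{u-v},\qquad(u-v)(r+kt)=\sigma+kuv,\qquad\frac{du}{db}=\frac ub,\qquad\frac{dv}{db}=-\frac v{b'},
\]
we find
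\[
\frac{d\Psi}{db}=-\frac{ku^2v^2t^{r-1}(1+t)^{\ell-1}}{\sigma^2(u-v)^2bb'}\,C,\qquad C=(1+v)b'(1-\sigma+u)+(1+u)b(1-\sigma+v).
\]
So $\Xi:=-\operatorname{sgn}(u-v)^{k-1}\Psi$ has the sign of $G'$, and $\Xi'$ has the sign of $(u-v)C$. Also $\Xi\to0$ as $b\to0$ and as $b\to1$.

With $Q=1+b^2/y+b'^2/w$ we have
\[
\frac C{bQ}=\Big(1-\frac\ell w\Big)\frac{b'}b+1-\frac ry+\Big(\frac1y+\frac1w+\frac1{yw}\Big)\frac{b'}Q.
\]
Since $w\ge1$, the function $Q/b'=1/b'+b'/w+b^2/(yb')$ is strictly increasing in $b$. Since $w\ge\ell$, it follows that $C/(bQ)$ is strictly decreasing. So there is $b_1\in[0,1]$ with $C>0$ before $b_1$ and $C<0$ after it.

Let $b_0$ be the point where $u=v$, and put $b_-=\min\{b_0,b_1\}$ and $b_+=\max\{b_0,b_1\}$. Then $\Xi$ is strictly decreasing on $(0,b_-)$ and on $(b_+,1)$, and strictly increasing on $(b_-,b_+)$. Hence $G'<0$ on $(0,b_-)$ and $G'>0$ on $(b_+,1)$. In between, $G'$ has at most one zero, where it passes from negative to positive. This proves Claim 3.

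\medskip
Thus $G\le\Phi$, with equality only at vertices. On $\mathcal X=\{x\in[0,1]^k:\sum x_j\ge\theta\}$ we have $K_\mu\le G$, so Lemma \ref{vt} gives $\Pp(S\ge\theta)\le\Phi$.

Suppose that equality holds and $\Pp(0<Y_1<1)>0$. Choose a continuous $\chi$ that vanishes near $0$ and $1$, with $0\le\chi(y)\le y$ and $\E\chi(Y_1)>0$. For $0<\lambda<1$ let $g_\lambda(y)=y-\lambda\chi(y)$ and $\mu_\lambda=\E g_\lambda(Y_1)\in(0,\mu)$. By Lemma \ref{vt} and compactness, some $x^\lambda\in\mathcal X$ has $K_{\mu_\lambda}(g_\lambda(x^\lambda))\ge\Phi$, where $g_\lambda$ acts coordinatewise. As $\lambda\to0$, every limit point of $x^\lambda$ maximizes $G$ and so is a vertex. Hence $g_\lambda(x^\lambda)=x^\lambda$ for small $\lambda$, and
\[
\Phi\le K_{\mu_\lambda}(x^\lambda)\le K_\mu(x^\lambda)\le\Phi.
\]
This is impossible, as $\mu\mapsto K_\mu(x)$ is strictly increasing where its value lies in $(0,1)$. \qed

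\begin{lemma}\label{three}
Theorem \ref{tail} holds when $k=3$.
\end{lemma}

\pf Call $(Y,\theta)$ \emph{admissible} if $0\le Y\le1$, $\theta\le3$ and $\E Y\le\alpha\theta-\beta$. By weak compactness and upper semicontinuity, $\Pp(S\ge\theta)$ has a maximum $\varepsilon\ge\Phi$ over admissible pairs. We have $\varepsilon<1$, since $\E S\le\theta p_3<\theta$. It suffices to show that $Y\in\{0,1\}$ almost surely for every maximizer $(Y,\theta)$.

Suppose that $g:[0,1]\to[0,1]$ is continuous, $\theta'\le3$, and $S\ge\theta$ implies $\sum g(Y_j)\ge\theta'$ almost surely. Then
\begin{equation}\label{opt}
\E g(Y)\ge\alpha\theta'-\beta,
\end{equation}
since otherwise mixing a small atom at $1$ into $g(Y)$ would beat $\varepsilon$. In particular $\mu=\alpha\theta-\beta$. As $\beta>0$, three further choices of $g$ give the following facts.
\begin{itemize}
\item $\theta\ge1$. Otherwise take $g=\min\{y/\theta,1\}$ and $\theta'=1$.
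\item The largest point $c$ of the support of $Y$ is $1$. Take $g=\min\{y/c,1\}$ and $\theta'=\theta/c$.
\item $\Pp(Y=0)\ge x_0:=1-p_3$. Taking $g=(y-a)_+/(1-a)$ and $\theta'=(\theta-3a)/(1-a)$ gives $\E\min\{Y,a\}\le ap_3$; now let $a\to0$.
\end{itemize}

\textbf{Case 1.} $\theta>2$.

Here $\varepsilon\le\Pp(Y>0)^3\le p_3^3\le\Phi$, so equality holds throughout. Thus $\Pp(Y>0)=p_3$, and the positive values of $Y$ are almost surely at least $\theta/3$. Then $\alpha\theta-\beta\ge p_3\theta/3$, which forces $\theta=3$ and $Y\in\{0,1\}$.

\medskip
\textbf{Case 2.} $\theta=1$.

Here $\mu=p_1$ and $(3p_1)^3<p_3^3\le\varepsilon$. By Lemma \ref{csw}, $Y$ is a Bernoulli variable.

\medskip
\textbf{Case 3.} $\theta=1+f$ with $0<f\le1$.

Let $\psi(y)=\Pp(y+Y_1+Y_2\ge\theta)$. Mixing into $Y$ a small amount of any $Y'\in[0,1]$ with mean $\mu$ shows that $\E\psi(Y')\le\E\psi(Y)=\varepsilon$. Hence some affine function $L\ge\psi$ has $L(\mu)=\varepsilon$. Then $\psi(Y)=L(Y)$ almost surely. As $\psi$ is upper semicontinuous, $\psi=L$ on the support of $Y$, which contains $0$ and $1$. So
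\begin{equation}\label{lag}
\varepsilon=(1-\mu)\psi(0)+\mu\psi(1).
\end{equation}

Put $p=p_2\ge\mu$, $X=\min\{Y/f,1\}$ and $u=\E X$, and define $X_j$ from $Y_j$ in the same way. If $S\ge1+f$, then $X_1+X_2+X_3\ge2$, as one sees by counting the $Y_j$ that are at least $f$. So $u\ge p$ by \eqref{opt}. Let $\Delta=\alpha(\alpha-2x_0)_+$. We claim that
\begin{equation}\label{psi}
\psi(1)\le2u-u^2+\Delta\qquad\text{and}\qquad B_2(p)+p\Delta\le\Phi.
\end{equation}
For $t\in(0,1)$, round $X$ to $1/2$ if $|2X-1|\le t$, and to the nearest integer otherwise. Rounding preserves the inequality $X_1+X_2\ge1$, and its average over $t$ is $X$. So for some $t$ the rounded variable has mean at most $u$. Its masses $a$ at $0$ and $a'$ at $1/2$ satisfy $a\ge x_0$ and $a+a'/2\ge1-u$, and $1-\psi(1)\ge a^2+2aa'$. If $a\ge1-u$, this is at least $(1-u)^2$. Otherwise it is at least
\[
(1-u)^2-(1-u-a)(1-u-3a)\ge(1-u)^2-\Delta,
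\]
because $1-u\le\alpha+x_0$. This gives the first inequality. For the second, $p\le2\alpha$ yields
\[
p_3^3-B_2(p)=\alpha^3+3p\alpha^2-3p^2x_0\ge3p\alpha(\alpha-2x_0),
\]
which suffices when $\Delta>0$; for $\Delta=0$ there is nothing to prove.

If $f=1$, then $u=\mu=p$ and $\psi(0)=\Pp(Y=1)^2\le p^2$. So \eqref{lag} and \eqref{psi} give $\varepsilon\le B_2(p)+p\Delta\le\Phi$. Hence $\Pp(Y=1)=\mu$, as required.

Now let $f<1$. Put $w=\E(Y-f)_+/(1-f)$, $z=u-p\ge0$ and $d=p-\mu=\alpha(1-f)$. From $fu+(1-f)w=\mu=fp+(1-f)p_1$ we get
\[
0\le w=p_1-\frac{fz}{1-f}\le p_1<\frac13.
\]
In particular $p_1\ge0$, so $2\alpha\le p_3<1$. The event $Y_1+Y_2\ge1+f$ requires $Y_1,Y_2\ge f$, and $0<\Pp(Y\ge f)\le u$. Apply Lemma \ref{csw} with $k=2$ to $(Y-f)/(1-f)$ conditioned on $Y\ge f$; its bound is trivial for means at least $1/2$. This gives
\[
\psi(0)\le\max\{2uw-w^2,\,4w^2\}.
\]

\textbf{Subcase 3.1.} $z\ge d$.

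Then $w\le p_1-\alpha f$ and $\psi(0)\le2w-w^2$. With $b=\alpha f/(1-p_1)\in(0,1/2)$, \eqref{lag} gives
\[
1-\varepsilon\ge(1-\mu)(1-w)^2\ge(1-p_1)^3(1-b)(1+b)^2>(1-p_1)^3.
\]
So $\varepsilon<B_1(p_1)\le\Phi$, a contradiction.

\medskip
\textbf{Subcase 3.2.} $z<d$.

As $w\le p_1\le p/2\le u$, we have $4w^2\le p^2$ and $2uw-w^2\le up-p^2/4=p^2+z^2-(z-p/2)^2$. Thus $\psi(0)\le p^2+z^2$. By \eqref{lag} and \eqref{psi},
\[
\varepsilon\le B_2(p)+\mu\Delta+(1-2\mu)z^2-2(1-p)(dp-\mu z).
\]
Here $dp-\mu z\ge d^2>z^2$, and $1-2\mu<2(1-p)$ because $d<1/2$. So $\varepsilon<B_2(p)+p\Delta\le\Phi$, a contradiction. \qed

\section{Proof of Theorem \ref{main}}

Fix $k$ and suppose that there is a sequence of counterexamples $\F$ with $s\to\infty$. By Lemma \ref{shift} we may take them stable. We pass to subsequences freely, and in particular assume that the same one of (i)--(iii) holds throughout. If $q\le s+k-2$, Lemma \ref{local} with $r=w=k$ gives $|\F|\le|\F_k|$. So $q\ge s+k-1$.

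\medskip
\textbf{Claim 1.} Suppose that $q_r=\Omega(s)$, that $|\F\setminus\F_r|=o(s^rn^{k-r})$, and that $r=k$ or $n-q=\Omega(n)$. Then $e(r,w)\in\F$ for some $w=q_r-o(s)$.

Since $|\F|>|\F_r|$, also $|\F_r\setminus\F|=o(s^rn^{k-r})$. Fix a small $\delta>0$. If $e(r,q_r-\lceil\delta s\rceil)\notin\F$, then by stability at least $\binom{\lceil\delta s\rceil}r\binom{n-q}{k-r}$ edges of $\F_r$ are missing from $\F$. This is impossible for large $s$, and Claim 1 follows.

\medskip
\textbf{Case 1.} $n/s$ is bounded.

We may assume that $s/n\to\alpha>0$ and $(ks-q)/n\to\beta\ge0$. Then $q_r/n\to p_r$ and $\alpha\le p_k\le1$. Moreover $\liminf k!\,|\F|/n^k\ge\Phi$. Each of the conditions (i)--(iii) implies the condition with the same label in Theorem \ref{tail}.

\medskip
\textbf{Claim 2.} There is $r$ with $p_r>0$, $B_r(p_r)=\Phi$ and $|\F\setminus\F_r|=o(n^k)$. If $p_k=1$ we may take $r=k$, and if $\beta=0$ we may take $r\in\{1,k\}$.

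If $p_k=1$, this is clear. Let $p_k<1$, and apply Lemma \ref{weights} with $N\to\infty$ and $2^N=o(n)$. We may assume that the thresholds converge to some $\theta\in[1,k]$, and that the weight of a uniformly random vertex converges in law to some $Y$. Then $\E Y\le\alpha\theta-\beta$. Each covered edge yields $k!$ ordered $k$-tuples whose weight reaches the threshold. As this is a closed condition, the portmanteau theorem gives $\Pp(Y_1+\cdots+Y_k\ge\theta)\ge\Phi$.

Apply Theorem \ref{tail} if $\beta>0$, and apply Lemma \ref{csw} to $Y/\theta$ if $\beta=0$. For some $r$ with $B_r(p_r)=\Phi$, the variable $Y$ equals $\theta/r$ with probability $p_r$ and $0$ otherwise; and $r\in\{1,k\}$ if $\beta=0$. So all but $o(n)$ weights are within $o(1)$ of $0$ or $\theta/r$. The set $P$ of vertices with weight above $\theta/(2r)$ therefore has size $q_r+o(n)$, and all but $o(n^k)$ edges have at least $r$ vertices in $P$.

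By stability, exchanging a vertex of $P$ for a smaller vertex outside $P$ does not decrease the number of such edges. So we may take $P$ to be an initial segment, and Claim 2 follows.

\medskip
If $r<k$, then $p_k<1$ and $n-q=\Omega(n)$. So in any case Claim 1 provides $w$, with $j_0=q_r+1-w=o(n)$. If $r=1$, then $w+j_0=q_1+1\le s$. If $\beta>0$, then $\lceil w/r\rceil+j_0=s-\beta n/r+o(n)\le s$. In both cases Lemma \ref{local} gives $|\F|\le|\F_r|$, a contradiction.

There remains the case $\beta=0$ and $r=k$, in which $(k\alpha)^k\ge1-(1-\alpha)^k$. Condition (i) fails because $\beta=0$. Condition (ii) would give $k\alpha\le1-\alpha$, and then
\[
(k\alpha)^k\le k\alpha(1-\alpha)^{k-1}<1-(1-\alpha)^k.
\]
So $k=3$ and $26\alpha^2+3\alpha\ge3$. This forces $\alpha>5/18$, so $p_3>5/6$ and $p_3^2>2(1-p_3^2)$. Lemma \ref{clique} with $j=j_0$ now gives $|\F|\le|\F_3|$, a contradiction.

\medskip
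\textbf{Case 2.} $n/s\to\infty$.

Let $r$ be least with $q_r\ge r$; we may assume that it is constant along the sequence. Then $r<k$ and $q_r\le s+r-2$. If $e(r,r)\in\F$, then Lemma \ref{local} with $w=r$ gives $|\F|\le|\F_r|$. So $e(r,r)\notin\F$, and by stability every edge has at least $r+1$ vertices in $[q]$.

Put $M=s^{r+1}n^{k-r-1}$. Then $|\F|=O(M)$, while $|\F|>|\F_r|=\Omega(q_r^rn^{k-r})$. Hence $q_r=o(s)$, and
\[
|\F\cap\F_r|\le q_r^r\,q\,n^{k-r-1}=o(M).
\]
Also $|\F_i|=O(s^in^{k-i})=o(M)$ for $i\ge r+2$, and $\F_i=\emptyset$ for $i<r$. By Lemma \ref{shift}, $|\F\setminus\F_{r+1}|=o(M)$.

As $q_{r+1}=s+o(s)$, Claim 1 gives $e(r+1,w)\in\F$ for some $w=q_{r+1}-o(s)$. Since $\lceil w/(r+1)\rceil\le s/2+o(s)$, Lemma \ref{local} yields $|\F|\le|\F_{r+1}|$. This contradiction completes the proof. \qed

\medskip
\noindent\textbf{Remark.} Let $k\ge3$, and define $c_k\in(0,1)$ by $(k+c_k)^k-(k+c_k-1)^k=k^k$. For fixed $\delta>0$ and large $s$, Conjecture \ref{conj} also holds when $n\le q+(c_k-\delta)s$.

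Indeed, suppose that $\F$ is $U(s,q)$ and $|\F|>\binom qk$. If $q<ks-1$, add a new vertex and join it to every $(k-1)$-set contained in an edge. The result is $U(s,q+1)$, and by the Kruskal--Katona theorem it has more than $\binom{q+1}k$ edges. Repeating this, we reach a $k$-graph on $n'=ks-1+n-q$ vertices with no $s$ disjoint edges and more than $\binom{ks-1}k$ edges. By \cite{CSW}, such a $k$-graph has at most $\max\{\binom{ks-1}k,\binom{n'}k-\binom{n'-s+1}k\}$ edges. The first term is the larger one in our range, a contradiction.

\end{document}
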